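\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm dx}
\DeclareMathOperator{\dv}{div}

\title[Two-phase and vectorial almost-minimizers]{Lipschitz regularity of almost-minimizers in two-phase and vectorial problems with generalized Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Local Lipschitz regularity is proved for almost-minimizers of
$$\int_\Omega\varphi(x,|\nabla v|)+g(x,v)+\lambda(x)\chi_{\{v\ne0\}}\dx,$$
where $\varphi$ is a generalized Orlicz function, under a sharp square-root Dini condition. There is no sign restriction, $g$ is only bounded and Borel in $v$, and for $g=0$ strongly coupled systems are allowed. In the two-phase problem with merely measurable weights, Lipschitz regularity is shown to hold for the $p$-Laplacian, $1<p<\infty$, and to fail for some smooth Orlicz functions.
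\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

We study the optimal interior regularity of almost-minimizers of
\begin{equation}\label{F}
\F(v;\Omega):=\int_\Omega\varphi(x,|\nabla v|)+G(x,v)\dx,\qquad v:\Omega\subset\R^d\to\R^N,
\end{equation}
where $\varphi$ has generalized Orlicz growth, as in $a(x)\psi(t)$, $t^{p(x)}$ or $t^p+a(x)t^q$, and $G$ is bounded and discontinuous. The models for $G$ are the one-phase term $\lambda\chi_{\{v>0\}}$, the two-phase term $\lambda_+\chi_{\{v>0\}}+\lambda_-\chi_{\{v<0\}}$, and the vectorial term $\lambda\chi_{\{v\neq0\}}$. The gradient jumps across the free boundary, so one cannot expect more than Lipschitz continuity.

For one-phase minimizers this regularity is due to Alt and Caffarelli \cite{AC}, and to Mart\'inez and Wolanski \cite{MW} in Orlicz spaces. Almost-minimizers were treated in \cite{DT,DS20} for the Laplacian, in \cite{DFFV} for the $p$-Laplacian and in \cite{dSSV} for Orlicz growth. Weakly coupled systems are studied in \cite{BFS,PdSY,PdSY2}; for vectorial Bernoulli problems see also \cite{DHN}. Our starting point is the theorem of Leone, Scilla, Solombrino and Verde \cite{LSSV}. It covers the non-autonomous integrands of H\"ast\"o and Ok \cite{HO}, for nonnegative scalar functions, constant $\lambda$ and a power gauge. Strongly coupled systems are left open there.

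Less is known with two phases. For the Laplacian, the monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF} gives Lipschitz bounds with bounded measurable weights. David and Toro \cite{DT} extended this to almost-minimizers (see also \cite{DEST}), and raised the question of Dini gauges. No such formula is known for the $p$-Laplacian. There, Dipierro and Karakhanyan \cite{DK} treated minimizers with constant weights. Ferrari and Lederman \cite{FL}, following De Silva and Savin \cite{DS19}, treated viscosity solutions whose free boundary condition is H\"older continuous in $x$. Fully nonlinear singular perturbations are handled in \cite{NST}. These nonlinear results concern exact solutions.

\medskip
\noindent\emph{Description of our results.} Let $\Omega\subset\R^d$, $d\ge2$, be bounded and open, and let $G$ be Borel with $|G|\le\Lambda$. We keep the assumptions of \cite{LSSV} on $\varphi$ (the terminology is recalled in Section~\ref{sec:prel}):
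\begin{itemize}
\item[(H)] $\varphi(x,\cdot)\in C^1([0,\infty))$, $\varphi(x,0)=0$, $\varphi_t$ satisfies (A0), (inc)$_{p-1}$ and (dec)$_{q-1}$ for some $1<p\le q$, and $\varphi$ satisfies (VA1) with modulus $\omega$.
\end{itemize}

\begin{definition}
Let $\kappa$ be continuous and nondecreasing, with $\kappa(0)=0$. A function $u\in W^{1,\varphi}_{\rm loc}(\Omega;\R^N)$ is an \emph{almost-minimizer} of $\F$ with gauge $\kappa$ if
$$\F(u;B_r)\le\F(v;B_r)+\kappa(r)\int_{B_r}1+\varphi(x,|\nabla v|)\dx$$
for all balls $B_r\Subset\Omega$ and all $v\in W^{1,\varphi}(B_r;\R^N)$ with the same trace as $u$.
\end{definition}

The usual inequality $\F(u;B_r)\le(1+\kappa(r))\F(v;B_r)$ implies this one, with gauge $(1+\Lambda)\kappa$.

\begin{theorem}[Interior regularity]\label{T1}
Assume {\rm(H)}. Let $G(x,s)=g(x,s)+\lambda(x)\chi_{\{s\ne0\}}$, where $g,\lambda$ are Borel, $|g|,|\lambda|\le\Lambda$ and $|g(x,s)-g(y,s)|\le\omega(|x-y|)$. If $N\ge2$, let $g\equiv0$. Suppose that
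\begin{equation}\label{dini}
\int_0^1\sqrt{\omega(r)+\kappa(r)}\,\frac{\mathrm dr}r<\infty .
\end{equation}
Then every almost-minimizer $u$ with gauge $\kappa$ is locally Lipschitz continuous. More precisely,
$$\operatorname*{ess\,sup}_{B_{R/2}}\varphi(x,|\nabla u|)\le C\Big(\fint_{B_R}\varphi(x,|\nabla u|)\dx+1\Big)$$
whenever $B_R\Subset\Omega$, $R\le R_0$ and $\int_{B_R}\varphi(x,|\nabla u|)\dx\le\eta_0$. The positive constants $C,\eta_0$ depend only on $d,N,p,q,\Lambda$, and $R_0$ depends also on $\omega,\kappa$.
\end{theorem}

The case of \cite{LSSV} is $g=\lambda\chi_{\{s>0\}}$ and $u\ge0$. Theorem~\ref{T1} also covers strongly coupled systems, singular perturbations $g(s/\eps)$ uniformly in $\eps$, and the two-phase problem when $\lambda_+-\lambda_-$ has modulus $\omega$. In view of \cite{ACF,DT}, one would like to drop this last continuity requirement. This is possible for the $p$-Laplacian.

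\begin{theorem}[Measurable weights]\label{T2}
Let $N=1$, $\varphi=t^p$ with $1<p<\infty$, and $G=\lambda_+(x)\chi_{\{s>0\}}+\lambda_-(x)\chi_{\{s<0\}}$ with $\lambda_\pm\in L^\infty(\Omega)$. If $\int_0^1\sqrt{\kappa(r)}\,\mathrm dr/r<\infty$, every almost-minimizer with gauge $\kappa$ is locally Lipschitz continuous.
\end{theorem}

It is not possible in the whole class (H), and \eqref{dini} is sharp both in $\omega$ and in $\kappa$.

\begin{theorem}[Optimality]\label{T3}
Let $d\ge2$ and $N=1$.
\begin{itemize}
\item[(a)] Let $\omega$ be a modulus, positive and $C^1$ for $r>0$, with $r\omega'(r)/\omega(r)\to0$ as $r\to0$ and $\int_0^1\sqrt\omega\,\mathrm dr/r=\infty$. Let $G=\lambda\chi_{\{s>0\}}$, with $\lambda>0$ constant. On some ball there is a positive function, not locally Lipschitz, which is a minimizer for some $\varphi$ satisfying {\rm(H)} with modulus $C\omega$, and an almost-minimizer with gauge $C\omega$ for $\varphi=t^2$.
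\item[(b)] For each $\gamma>0$ there are a smooth $\varphi=\varphi(t)\sim t^2$ with $|t\varphi''/\varphi'-1|\le\gamma$, and measurable weights $0\le\lambda_\pm\le1$, such that the two-phase functional has a minimizer which is not locally Lipschitz.
\end{itemize}
\end{theorem}

Thus the modulus $|\log r|^{-\beta}$ suffices exactly when $\beta>2$. We point out that \cite[Theorem 1.1]{LSSV} is stated with no rate for $\omega$, while its proof uses $\omega(r)\le cr^\theta$ through the $C^{1,\alpha}$ estimate in $\{u>0\}$. By (a), a rate is indispensable. We do not characterize the functions $\varphi$ for which Theorem~\ref{T2} holds.

The proofs go as follows.
\begin{itemize}
\item Where the energy is large, either it decays or $u$ is almost affine. This dichotomy comes from \cite{DS19,DS20}.
\item In the second case we measure the distance of $u$ from the one-dimensional solutions by their Weierstrass excess. The potential $g$ is absorbed in a null Lagrangian. The term with $\lambda$ is absorbed by the excess, because $\nabla u=0$ a.e.\ on $\{u=0\}$.
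\item A Lipschitz truncation makes the classical partial hodograph transform available. It leads to a layered equation, whose regularity (compare \cite{CKV} for linear laminates) gives the decay of the excess.
\item For Theorem~\ref{T2} we replace the monotonicity formula by the inequality $u^+(x)u^-(y)\le C|x-y|^2$. We prove it by doubling the variables, in the manner of Ishii and Lions \cite{IL}.
\end{itemize}
No continuity of $\varphi_{tt}$ is needed, even for systems. For autonomous systems without free boundary, such an assumption was recently removed by Ok \cite{Ok}.

\medskip
\noindent\emph{Outline of the paper.} Section~\ref{sec:prel} contains notation and technical lemmas. Theorems~\ref{T1}, \ref{T2} and \ref{T3} are proved in Sections~\ref{sec:lip}, \ref{sec:meas} and \ref{sec:ex}, respectively.

\section{Basic notation and preliminaries}\label{sec:prel}

A constant is \emph{structural} if it depends only on $d,N,p,q,\Lambda$. Unless otherwise stated, $c$, $C$ and the constants in $\sim$ and $O(\cdot)$ are structural. In statements involving a constant $C_0$ they may also depend on $C_0$. Matrices carry the Euclidean product $\xi:\eta$, and we write $x=(x',x_d)$. Standard elliptic theory is used as in \cite{GT}.

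\subsection{Generalized Orlicz functions}
A function $H(x,t)\ge0$, measurable in $x$, satisfies (inc)$_a$ if $H(x,t)/t^a$ is nondecreasing in $t$, and (dec)$_a$ if this quotient is nonincreasing. It satisfies (A0) if $H(\cdot,1)$ lies between two positive constants. We set $H_B^+(t):=\sup_BH(\cdot,t)$ and $H^-_B(t):=\inf_BH(\cdot,t)$. Condition (VA1) asks for a continuous nondecreasing $\omega:[0,\infty)\to[0,1]$, $\omega(0)=0$, such that for all balls $B_r\subset\Omega$
$$\varphi^+_{B_r}(t)\le(1+\omega(r))\varphi^-_{B_r}(t)\quad\text{whenever }\ \omega(r)\le\varphi^-_{B_r}(t)\le|B_r|^{-1}.$$
The space $W^{1,\varphi}$ consists of the Sobolev functions with $\varphi(x,|v|+|\nabla v|)\in L^1$.

In Sections~\ref{sec:prel} and \ref{sec:lip} we assume, as we may, that $p\le2\le q$. Let $\mathcal N$ be the class of nonzero $\psi\in C^1([0,\infty))$ such that $\psi(0)=0$ and $\psi'\geq0$ satisfies (inc)$_{p-1}$ and (dec)$_{q-1}$. Such a $\psi$ satisfies (inc)$_p$ and (dec)$_q$, and $t^2\psi''\sim t\psi'\sim\psi$ a.e. With $\mathbf V(\xi):=(\psi'(|\xi|)/|\xi|)^{1/2}\xi$ one has (see \cite{DE} and \cite[Section 3]{HO})
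\begin{equation}\label{breg}
\begin{split}
D_\psi(\xi,\eta):=\frac{\psi(|\xi|+|\eta|)}{(|\xi|+|\eta|)^2}|\xi-\eta|^2
&\sim\psi(|\xi|)-\psi(|\eta|)-\frac{\psi'(|\eta|)}{|\eta|}\eta:(\xi-\eta)\\
&\sim|\mathbf V(\xi)-\mathbf V(\eta)|^2 .
\end{split}
\end{equation}

\subsection{Some technical lemmas}
We use the Lipschitz truncation of Acerbi and Fusco \cite{AF}; see also \cite{DSV}. Given a ball $B$, $z\in W^{1,1}(B;\R^N)$ and $K>0$, there are a $CK$-Lipschitz map $\tilde z$ on $\R^d$ and a set $Z\subset B$ such that
\begin{equation}\label{trunc}
\tilde z=z,\ \ \nabla\tilde z=\nabla z\ \text{ a.e. in }B\setminus Z,\qquad|Z|\le\frac CK\int_{B\cap\{|\nabla z|>K/2\}}|\nabla z|\dx .
\end{equation}
If $z$ has zero trace, one can take $\tilde z=0$ outside $B$.

\begin{lemma}\label{lem:high}
Let $H$ satisfy {\rm(inc)}$_p$ and {\rm(dec)}$_q$ on $B_1$, with $C_0^{-1}\le H(x,1)\le C_0$. Assume that $H_B^+(t)\le C_0H_B^-(t)$ for all balls $B\subset B_1$ with $1\le H^-_B(t)\le|B|^{-1}$. Let $z\in W^{1,H}(B_1;\R^N)$ satisfy $\int_{B_1}H(x,|\nabla z|)\dx\le C_0$ and
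$$\int_BH(x,|\nabla z|)\dx\le C_0\int_BH(x,|\nabla v|)+1\dx$$
for all balls $B\Subset B_1$ and all $v=z-\eta(z-a)$, with $a\in\R^N$ and $\eta\in C_c^\infty(B;[0,1])$. Then there is $s_0>0$ such that, with $s_1:=s_0/(1+s_0)$,
\begin{equation}\label{equi}
\int_{S}H(x,|\nabla z|)+1\dx\le C|S|^{s_1}\quad\text{for all measurable }S\subset B_{3/4}.
\end{equation}
If moreover $K,k\ge1$ and $H(\cdot,K)\sim k$, the truncation of $z$ in $B_{3/4}$ at level $K$ satisfies
\begin{equation}\label{bad}
|Z|\le Ck^{-1-s_0},\qquad\int_ZH(x,|\nabla z|)+k\dx\le Ck^{-s_0}.
\end{equation}
\end{lemma}

\begin{proof}
Dividing $z$ by a constant, we may assume that its energy is at most $1$. Hole filling and the Sobolev--Poincar\'e inequality \cite[Proposition 3.6]{HHK} give, for some $\nu>1$ and all $B_{2r}\Subset B_1$,
$$\fint_{B_r}H(x,|\nabla z|)\le C\fint_{B_{2r}}H\Big(x,\frac{|z-(z)_{B_{2r}}|}{r}\Big)+C\le C\Big(\fint_{B_{2r}}H(x,|\nabla z|)^{1/\nu}\Big)^\nu+C .$$
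By Gehring's lemma $\int_{B_{3/4}}H(x,|\nabla z|)^{1+s_0}\le C$, which implies \eqref{equi}. For $t\ge K/2$ we have $H(x,t)^{1+s_0}\ge ck^{1+s_0}t/K$. Hence \eqref{bad} follows from \eqref{trunc} and \eqref{equi}.
\end{proof}

The next lemma is a variant of the harmonic approximation lemma of \cite{DSV}, and is proved in the same way.

\begin{lemma}\label{lem:approx}
Let $B=B_{1/2}$ and $\psi\in\mathcal N$ with $\psi(1)\sim1$. Let $J(x,\xi)$ be measurable in $x$ and $C^1$ in $\xi$, with $J(x,0)=0$, $|J_\xi(x,\xi)|\le C_0\psi'(|\xi|)$ and
$$J(x,\xi)-J(x,\eta)-J_\xi(x,\eta):(\xi-\eta)\sim D_\psi(\xi,\eta).$$
For every $\mu>0$ there is $\rho>0$, depending only on $\mu$ and the constants above, with the following property. Let $y$ be Lipschitz with $\int_B\psi(|\nabla y|)\le C_0$, and suppose that
\begin{equation}\label{addmin}
\int_BJ(x,\nabla y)\le\int_BJ(x,\nabla y+\nabla\zeta)+\rho\quad\text{for all }\zeta\in W_0^{1,\infty}(B;\R^N),\ |\nabla\zeta|\le1 .
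\end{equation}
Then the minimizer $v$ of $\int_BJ(x,\nabla v)$ with the trace of $y$ satisfies $\int_B\psi(|\nabla v|)\le C$ and $|\{|\nabla y-\nabla v|>\mu\}|\le\mu$.
\end{lemma}

\begin{proof}
The energy bound holds because $J(x,\xi)\sim\psi(|\xi|)$. For $|\eta|\le t\le1$ we have $D_\psi(\xi+\eta,\xi)\le Ct^p(1+\psi(|\xi|))$. Testing \eqref{addmin} with $\pm\rho^{1/p}\zeta$ therefore gives
$$\Big|\int_BJ_\xi(x,\nabla y):\nabla\zeta\Big|\le C\rho^{1-1/p}\|\nabla\zeta\|_\infty .$$
Let $Z_i$ be the set in \eqref{trunc} for $y-v$ at level $2^i$. By (inc)$_p$,
$$\sum_i\psi(2^i)|Z_i|\le C\int_B\psi(|\nabla y-\nabla v|)\le C.$$
So for each $n$ there is $K=2^i$, $1\le i\le n$, with $\psi(K)|Z_i|\le C/n$. We use the corresponding truncation as a test function for both $y$ and $v$. Since $K\psi'(t)\le\tau\psi(t)+C_\tau\psi(K)$ for every $\tau>0$, we get
$$\int_{B\setminus Z_i}D_\psi(\nabla y,\nabla v)\le C2^n\rho^{1-1/p}+C\tau+C_\tau/n .$$
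Choosing $\tau$, then $n$, then $\rho$, we make this integral and $|Z_i|$ as small as we wish. Finally, $D_\psi(\xi,\eta)\ge c(\mu,R)>0$ if $|\xi-\eta|>\mu$ and $|\xi|+|\eta|\le R$, while $|\{|\nabla y|+|\nabla v|>R\}|\le C/R$.
\end{proof}

\section{Local Lipschitz regularity of almost-minimizers}\label{sec:lip}

\subsection{Regularity estimates for the model problems}
The first lemma follows the classical arguments of \cite{U,GM}.

\begin{lemma}\label{lem:uhl}
Let $\psi\in\mathcal N$ be smooth, with $\psi(1)\sim1$ and $\psi'$ linear near $0$ and near $\infty$. Let $v$ minimize $\int_{B_{1/2}}\psi(|\nabla v|)$ for its own trace, with energy at most $C_0$. Then $|\nabla v|\le C$ in $B_{1/4}$. Moreover, given $\mu,\theta_0\in(0,\frac1{16}]$, there are $\theta\in[\theta_1,\theta_0]$ and a matrix $A$ with $|A|\le C$ and $\fint_{B_\theta}|\nabla v-A|\le\mu$. Here $\theta_1>0$ depends only on $\mu,\theta_0,C_0,d,N,p,q$.
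\end{lemma}

\begin{proof}
The system is nondegenerate, so $v$ is smooth by \cite{U}. Put $t=|\nabla v|$ and $W=\psi(t)$. Differentiating the system in $x_k$, multiplying by $\partial_kv$ and summing, we find
$$\partial_i(a_{ik}\partial_kW)\ge c|\nabla\mathbf V(\nabla v)|^2,\qquad a_{ik}=\delta_{ik}+\Big(\frac{t\psi''(t)}{\psi'(t)}-1\Big)\frac{\partial_iv\cdot\partial_kv}{t^2}.$$
The eigenvalues of $(a_{ik})$ lie in $[p-1,q-1]$. The local maximum principle gives $W\le C$ in $B_{1/4}$. The Green function of $B_{4r}$ is at least $cr^{2-d}$ on $B_r\times B_r$ (see \cite{LSW}). Applying this to the supersolution $\sup_{B_{4r}}W-W$ yields
$$r^{2-d}\int_{B_r}|\nabla\mathbf V(\nabla v)|^2\le C\Big(\sup_{B_{4r}}W-\sup_{B_r}W\Big).$$
The right-hand side is at most $C/n$ at one of the radii $\theta=4^{-j}\theta_0$, $0\le j<n$. Let $\mathbf V(A)$ be the mean of $\mathbf V(\nabla v)$ on $B_\theta$. By \eqref{breg} and Poincar\'e's inequality, $\fint_{B_\theta}|\nabla v-A|^q\le C/n$.
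\end{proof}

\begin{lemma}\label{lem:lam}
Let $m\in[p,q]$. Let $b(t,\eta)$ be measurable in $t$ and Lipschitz in $\eta$, with $b(t,0)=0$ and $C_0^{-1}\le b_\eta\le C_0$. Let $\int_{B_{1/2}}|\nabla v|^2\le C_0$. The following hold for some $\alpha>0$.
\begin{itemize}
\item[(i)] If $N=1$ and $m\Delta'v+\partial_d\big(b(x_d,\partial_dv)\big)=0$, then $\nabla'v$ and $b(x_d,\partial_dv)$ have norm at most $C$ in $C^{0,\alpha}(B_{1/4})$.
\item[(ii)] If $b=b(\eta)$, $e\in\R^{N\times d}$, $|e|=1$, and $\dv\big(m\nabla v+(b(w)-mw)e\big)=0$ with $w=e:\nabla v$, then $\|\nabla v\|_{C^{0,\alpha}(B_{1/4})}\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The difference quotients of $v$ in $x'$ solve uniformly elliptic linear equations in divergence form. By the De Giorgi--Nash theorem and Caccioppoli's inequality, $\int_{B_r(x)}|\nabla\nabla'v|^2\le Cr^{d-2+2\alpha}$ for $B_r(x)\subset B_{3/8}$. The function $P=b(x_d,\partial_dv)$ satisfies $|\nabla'P|\le C|\nabla\nabla'v|$ and $\partial_dP=-m\Delta'v$. Morrey's theorem thus applies to both $\nabla'v$ and $P$.

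(ii) The system is strongly monotone, so $v\in W^{2,2}_{\rm loc}$. Let $S=e^Te$, so that $0\le S\le I$. Applying $e:\nabla$ to the system, we obtain the uniformly elliptic scalar equation
$$\dv\big([m(I-S)+b'(w)S]\nabla w\big)=0.$$
Hence $w$ is H\"older continuous, and we conclude by the Schauder estimates for $m\Delta v=-\dv((b(w)-mw)e)$.
\end{proof}

\subsection{Rescaling and comparison with affine maps}
Let $u$ be an almost-minimizer and assume (H). Of $G$, this subsection uses only the bound $|G|\le\Lambda$. Enlarging $\kappa$, we assume from now on that $\kappa(r)\ge r$, and we set $\sigma:=\omega+\kappa$.

Fix $x_0\in\Omega$. For small $\delta>0$, we call a pair $(r,M)$ \emph{$\delta$-admissible} if
\begin{equation}\label{adm}
B_r(x_0)\Subset\Omega,\qquad\sigma(r)\le\delta,\qquad\delta^{-1}\le\varphi(x_0,M)\le\delta^q|B_r|^{-1}.
\end{equation}
For such a pair we define, on $B_1$,
$$U(x):=\frac{u(x_0+rx)}{rM},\quad f(x,t):=\frac{\varphi(x_0+rx,Mt)}{\varphi(x_0,M)},\quad\hat G(x,s):=\frac{G(x_0+rx,rMs)}{\varphi(x_0,M)},$$
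and $\psi:=f(0,\cdot)\in\mathcal N$. Then $\psi(1)=1$, $|\hat G|\le\Lambda\delta$, and $U$ is an almost-minimizer of $\int f+\hat G$ with gauge at most $\sigma(r)$. Moreover,
\begin{gather}
|f(x,t)-\psi(t)|\le2\sigma(r)(1+\psi(t))\quad\text{for }t\le1/\delta,\label{freeze}\\
f_B^+(t)\le2f_B^-(t)\quad\text{if }B\subset B_1\text{ and }\tfrac12\le f_B^-(t)\le2|B|^{-1}.\label{a1}
\end{gather}
Indeed, for $t\le1/\delta$ we have $\varphi^-_{B_r}(Mt)\le|B_r|^{-1}$, so (VA1) applies unless $\varphi^-_{B_r}(Mt)<\omega(r)$. In that case, (VA1) at the level where $\varphi_{B_r}^-=\omega(r)$ and monotonicity give $\varphi^+_{B_r}(Mt)\le2\omega(r)$. This proves \eqref{freeze}, and in particular $\frac12\le f(x,1)\le2$. Inequality \eqref{a1} is (VA1) on the ball $x_0+rB$, since $2\varphi(x_0,M)r^d\le1$.

The last inequality in \eqref{adm} is used only here. It can be omitted if $\varphi$ does not depend on $x$.

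\begin{proposition}\label{prop:aff}
Given $0<\mu\le2^{-q-2}$ and $0<\theta_0\le\frac1{16}$, there are $\theta_1,\delta>0$ with the following property. If $(r,M)$ is $\delta$-admissible and $\fint_{B_r(x_0)}\varphi(x,|\nabla u|)\le\varphi(x_0,M)$, then there are $\theta\in[\theta_1,\theta_0]$ and a matrix $A$ such that
$$\fint_{B_\theta}f(x,|\nabla U-A|)\le\mu,\qquad|A|+\fint_{B_\theta}f(x,|\nabla U|)\le C_*,$$
with $C_*$ structural. If $|A|\le\frac18$, then $\fint_{B_\theta}f(x,|\nabla U|)\le\frac12$.
\end{proposition}

We refer to $|A|>\frac18$ as the \emph{flat case}.

\begin{proof}
Lemma~\ref{lem:high} applies to $U$ with $H=f$. Let $\tilde U$ be the truncation at a level $K$ with $1\ll K\ll1/\delta$, so that \eqref{bad} holds with $k=\psi(K)$. Choose $\hat\psi$ as in Lemma~\ref{lem:uhl} with $|\hat\psi-\psi|\le\delta$ on $[0,1/\delta]$. To obtain it, replace $t\psi''/\psi'$ by $1$ outside a large compact subset of $(0,\infty)$, mollify, and integrate.

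Compare $U$ with $U+\zeta$, where $\zeta$ is as in \eqref{addmin}. By \eqref{bad} and \eqref{freeze}, $y=\tilde U$ has bounded energy and satisfies \eqref{addmin} with
$$J=\hat\psi(|\xi|),\qquad\rho=C\psi(K)^{-s_0}+C\delta\psi(K).$$
Let $v$ be given by Lemma~\ref{lem:approx} with parameter $\mu_2$, and let $\theta,A$ be given by Lemma~\ref{lem:uhl} with parameter $\mu_1$. Outside $S=Z\cup\{|\nabla\tilde U-\nabla v|>\mu_2\}$ we have $|\nabla U-A|\le\mu_2+|\nabla v-A|\le C$ in $B_\theta$. By \eqref{equi},
$$\fint_{B_\theta}f(x,|\nabla U-A|)\le C(\mu_1+\mu_2)+C\theta_1^{-d}\big(\mu_2+\psi(K)^{-1}\big)^{s_1}.$$
This is at most $\mu$ if we choose $\mu_1$, $\mu_2$, $K$, $\delta$ in this order. The other assertions follow from $f(x,|\nabla U|)\le\frac12f(x,2|A|)+2^{q-1}f(x,|\nabla U-A|)$.
\end{proof}

\subsection{Decay of the excess}
We now assume that $G$ is as in Theorem~\ref{T1}. Let $\Phi_0(t):=t\varphi_t(x_0,t)-\varphi(x_0,t)$. For large $M$, define $h_M(s)$ by
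$$\Phi_0(Mh_M(s))=\Phi_0(M)+g(x_0,s).$$
Thus $\nabla u=Mh_M(u)e$ is the first integral of the frozen one-dimensional problem. If $g\equiv0$, then $h_M\equiv1$. For $e\in\R^{N\times d}$ with $|e|=1$, we define the excess
$$E(r,M,e):=\fint_{B_r(x_0)}H_M\Big(x,\Big|\frac{\nabla u}M-h_M(u)e\Big|\Big)\dx,\qquad
H_M(x,t):=\begin{cases}t^2,&t\le1,\\ \dfrac{\varphi(x,Mt)}{\varphi(x,M)},&t\ge1.\end{cases}$$

\begin{proposition}\label{prop:decay}
There are structural $\theta,\tau,\delta,\eps_*\in(0,\frac18)$ with the following property. Let $(r,M)$ be $\delta$-admissible, $0<\eps\le\eps_*$, $E(r,M,e)\le\eps^2$ and $\sigma(r)\le\tau\eps^2$. Then there are $M'$ and a unit $e'$ such that
$$|M'/M-1|+|e'-e|\le C\eps,\qquad E(\theta r,M',e')\le\eps^2/16 .$$
\end{proposition}

\begin{proof}
Let $\hat g,\hat\lambda$ be the rescalings of $g,\lambda$. Put
$$h(s)=h_M(rMs),\quad H(x,t)=H_M(x_0+rx,t),\quad\Phi(t)=t\psi'(t)-\psi(t),\quad m=\psi'(1).$$
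Then $\Phi(h(s))=\Phi(1)+\hat g(0,s)$. Since $\Phi'\sim1$ on $[\frac14,4]$, we have $|h-1|\le C\delta$.

\emph{Step 1: calibration.} Define
\begin{align*}
\mathcal W(s,\xi)&:=\psi(|\xi|)-\psi(h(s))-\psi'(h(s))\,(e:\xi-h(s)),\\
\mathcal L(x,s,\xi)&:=f(x,|\xi|)+\hat G(x,s)-\hat\lambda(x)-\psi'(h(s))\,e:\xi+\Phi(1).
\end{align*}
We write $\mathcal W[V]$ and $\mathcal L[V]$ for their values at $(x,V,\nabla V)$. The integral of $\psi'(h(V))\,e:\nabla V$ over a ball depends only on the trace of $V$. This is clear if $N\ge2$, since then $h\equiv1$. If $N=1$, the integrand is the derivative in the direction $e$ of a Lipschitz function of $V$. Hence $U$ is an almost-minimizer of $\int\mathcal L$, with the same error term. By the definition of $h$,
\begin{equation}\label{LW}
\mathcal L=\mathcal W+\big(f(x,|\xi|)-\psi(|\xi|)\big)+\big(\hat g(x,s)-\hat g(0,s)\big)-\hat\lambda(x)\chi_{\{s=0\}} .
\end{equation}

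We claim that, for every Sobolev function $V$, almost everywhere,
\begin{equation}\label{LH}
cH(x,|\nabla V-h(V)e|)-C\sigma(r)\le\mathcal L[V]\le CH(x,|\nabla V-h(V)e|)+C\sigma(r).
\end{equation}
Where $|\nabla V|$ exceeds a large structural constant, both $\mathcal L[V]$ and the $H$-term are comparable to $f(x,|\nabla V|)$. Elsewhere $\mathcal W[V]\sim|\nabla V-h(V)e|^2$ by \eqref{breg}, and we use \eqref{LW} and \eqref{freeze}. To absorb the last term of \eqref{LW}, note that $\nabla V=0$ a.e.\ on $\{V=0\}$. So the $H$-term is at least $\frac14$ there, while $|\hat\lambda|\le\Lambda\delta$.

\emph{Step 2: truncation.} Let $T$ be a primitive of $1/h$ if $N=1$, and the identity if $N\ge2$. Define $z$ by $T(U)=ex+\eps z$. Then
$$\nabla U-h(U)e=\eps h(U)\nabla z,$$
and the same relation holds for competitors. By \eqref{LH}, \eqref{a1} and $\sigma(r)\le\eps^2$, Lemma~\ref{lem:high} applies to $z$ and $H_\eps(x,t):=\eps^{-2}H(x,\eps t)$ with a structural $C_0$.

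Let $\tilde z$ be the truncation at a level $K$ with $1\ll K\ll1/\eps$. Then \eqref{bad} holds with $k=K^2$, and $\int_{B_{3/4}}|\nabla\tilde z|^2\le C$. Let $\zeta^*$ be $CK$-Lipschitz and vanish outside $B_{5/8}$. Set
$$\tilde U=T^{-1}(ex+\eps\tilde z),\qquad\tilde V=T^{-1}(ex+\eps(\tilde z+\zeta^*)),\qquad V=T^{-1}(ex+\eps(z+\zeta^*)).$$
Almost everywhere in $B_{3/4}\setminus Z$, the functions $U,V$ and their gradients agree with $\tilde U,\tilde V$ and their gradients. These gradients are close to $e$, hence nonzero, and so $\mathcal L=\mathcal W+O(\sigma(r))$ there. On $Z$, each of $\mathcal L[U]$, $\mathcal L[V]$, $\mathcal W[\tilde U]$, $\mathcal W[\tilde V]$ is bounded in modulus by $C\eps^2(H_\eps(x,|\nabla z|)+K^2)$. Comparing $U$ with $V$ we obtain
\begin{equation}\label{Wmin}
\int_{B_{3/4}}\mathcal W[\tilde U]\le\int_{B_{3/4}}\mathcal W[\tilde V]+C\eps^2(K^{-2s_0}+\tau).
\end{equation}

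\emph{Step 3: hodograph transform, $N=1$.} Rotate so that $e=e_d$, and add a constant to $T$ so that $\tilde z(0)=0$. The map $Y(x)=(x',x_d+\eps\tilde z(x))$ is a bi-Lipschitz bijection of $\R^d$, with $|\nabla Y-I|\le C\eps K$. Put $y=\tilde z\circ Y^{-1}$. Then $Y^{-1}(x',t)=(x',t-\eps y(x',t))$ and $\int_{B_{1/2}}|\nabla y|^2\le C$. At corresponding points,
\begin{equation}\label{hod}
\nabla\tilde U=k\,(\eps\nabla'y,1),\qquad k:=\frac{h}{1-\eps y_t},\qquad\mathrm dx=(1-\eps y_t)\,\mathrm dx'\mathrm dt .
\end{equation}
The point is that $h=h(\tilde U)=h(T^{-1}(t))$ now depends on $t$ alone. Define
$$b(t,\eta):=\frac1\eps\Big[\Phi\Big(\frac h{1-\eps\eta}\Big)-\Phi(h)\Big]\quad\text{for }|\eps\eta|\le\tfrac12,$$
extended with slope $1$ in $\eta$. Then $b(t,0)=0$ and $b_\eta\sim1$. Differentiation with respect to $y_t$ shows that
$$(1-\eps y_t)\big[\psi(k)-\psi(h)-\psi'(h)(k-h)\big]=\eps^2\int_0^{y_t}b(t,\eta)\,\mathrm d\eta .$$
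Also $\psi(|\nabla\tilde U|)=\psi(k)+\frac12k\psi'(k)\eps^2|\nabla'y|^2+O(\eps^4K^4)$, and $h\psi'(k)=m+O(\delta+\eps K)$. Therefore
\begin{equation}\label{expand}
\begin{gathered}
(1-\eps y_t)\,\mathcal W[\tilde U]=\eps^2\big[J(t,\nabla y)+O(\delta K^2+\eps K^3)\big],\\
J(t,\xi):=\frac m2|\xi'|^2+\int_0^{\xi_d}b(t,\eta)\,\mathrm d\eta .
\end{gathered}
\end{equation}

Let $\zeta$ be as in \eqref{addmin}. The map $(x',t)\mapsto(x',t-\eps(y+\zeta))$ is a bi-Lipschitz bijection which agrees with $Y^{-1}$ outside $B_{1/2}$. Hence $y+\zeta$ is the transform of a function $\tilde z+\zeta^*$, where $\zeta^*$ is $CK$-Lipschitz and vanishes outside $Y^{-1}(B_{1/2})\subset B_{5/8}$. Formula \eqref{expand} holds for $\tilde V$ and $y+\zeta$, with the same $J$. By \eqref{Wmin}, $y$ satisfies \eqref{addmin} with
\begin{equation}\label{rho}
\rho=C(K^{-2s_0}+\tau+\delta K^2+\eps K^3).
\end{equation}

\emph{Step 4: conclusion, $N=1$.} Apply Lemma~\ref{lem:approx} with reference function $t^2$ and parameter $\mu$. The resulting $v$ satisfies Lemma~\ref{lem:lam}(i). Let $A'$ and $P$ be the values at $0$ of $\nabla'v$ and $b(t,v_t)$. Define $M'$ and $e'$ by
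$$\Phi(M'/M)=\Phi(1)+\eps P,\qquad e'=(\eps A',1)/|(\eps A',1)| .$$
The new profile $\bar h(s):=\frac{M'}Mh_{M'}(rMs)$ satisfies $\Phi(\bar h)=\Phi(h)+\eps P$, whereas $\Phi(k)=\Phi(h)+\eps b(t,y_t)$. Thus $|k-\bar h|\le C\eps|b(t,y_t)-P|$.

Let $S=Z\cup Y^{-1}(\{|\nabla y-\nabla v|>\mu\})$. By \eqref{hod} and Lemma~\ref{lem:lam}(i),
\begin{equation}\label{close}
|\nabla U-\bar h(U)e'|\le C\eps(\theta^\alpha+\mu+\eps)\quad\text{a.e. in }B_\theta\setminus S .
\end{equation}
On $S$ we use $|\nabla U-\bar h(U)e'|\le C\eps(|\nabla z|+1)$ and \eqref{equi}. Since $H_{M'}\sim H_M$, we get
$$E(\theta r,M',e')\le C\eps^2\big[(\theta^\alpha+\mu+\eps)^2+\theta^{-d}(K^{-2}+\mu)^{s_1}\big].$$
We choose $\theta$, then $\mu$, then $K$, and finally $\tau,\delta,\eps_*$. In this way \eqref{rho} is as small as Lemma~\ref{lem:approx} requires, and the right-hand side is at most $\eps^2/16$.

\emph{Step 5: the case $N\ge2$.} Here $\mathcal W$ does not depend on $s$, and no transform is needed. Put $b(\eta)=(\psi'(1+\eps\eta)-m)/\eps$ for $|\eps\eta|\le\frac12$, extended with slope $1$. For $|\xi|\le CK$ we have
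$$\mathcal W(e+\eps\xi)=\eps^2[J(\xi)+O(\eps K^3)],\qquad J(\xi):=\frac m2\big(|\xi|^2-(e:\xi)^2\big)+\int_0^{e:\xi}b(\eta)\,\mathrm d\eta .$$
By \eqref{Wmin}, $y=\tilde z$ satisfies \eqref{addmin} with $\rho$ as in \eqref{rho}. The function $v$ of Lemma~\ref{lem:approx} now satisfies Lemma~\ref{lem:lam}(ii). Define $M',e'$ by $\frac{M'}Me'=e+\eps\nabla v(0)$. Then \eqref{close} holds with $Y$ the identity, and we conclude as in Step 4.
\end{proof}

\subsection{Proof of the local Lipschitz continuity}

\begin{corollary}\label{cor}
There are structural $\bar\delta,\bar\eps>0$ with the following property. Let $x_0$ be a Lebesgue point of $\nabla u$, let $(r,M)$ be $\bar\delta$-admissible, and suppose that
$$\mathcal E:=E(r,M,e)^{1/2}+\int_0^{2r}\sqrt{\sigma(t)}\,\frac{\mathrm dt}t\le\bar\eps .$$
Then $|\nabla u(x_0)|\le CM$. If $g\equiv0$, then $|\nabla u(x_0)-Me|\le CM\mathcal E$.
\end{corollary}

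\begin{proof}
Put $r_j=\theta^jr$ and
$$\eps_0=E(r,M,e)^{1/2}+\sqrt{\sigma(r)/\tau},\qquad\eps_{j+1}=\eps_j/4+\sqrt{\sigma(r_{j+1})/\tau}.$$
Then $\sum_j\eps_j\le C\mathcal E$. Take $\bar\delta=2^{-q}\delta$ and $\bar\eps$ small. By induction, Proposition~\ref{prop:decay} gives $M_j,e_j$ such that
$$E(r_j,M_j,e_j)\le\eps_j^2,\qquad|\log(M_j/M)|+|e_j-e|\le C\sum_{i<j}\eps_i .$$
Indeed $M/2\le M_j\le2M$, so each pair $(r_j,M_j)$ is $\delta$-admissible. It follows that $\fint_{B_{r_j}(x_0)}|\nabla u-M_jh_{M_j}(u)e_j|\le CM\eps_j\to0$, which proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We use Proposition~\ref{prop:aff} with $\theta_0=\frac1{16}$ and small structural $\mu,\delta$. Let $x_0\in B_{R/2}$ be a Lebesgue point of $\nabla u$ and of $\varphi(\cdot,|\nabla u|)$. Define $M$ by
$$\varphi(x_0,M)=\max\Big\{\fint_{B_{R/2}(x_0)}\varphi(x,|\nabla u|)\dx,\ \delta^{-1}\Big\}.$$
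If $\eta_0=\delta^q$ and $R_0$ is small, then $(r,M)$ is $\delta$-admissible for all $r\le R/2$. Apply Proposition~\ref{prop:aff} repeatedly with this $M$, starting from $r=R/2$ and replacing $r$ by $\theta r$, until the flat case occurs.

If it never occurs, the mean energy is at most $\varphi(x_0,M)$ along radii tending to $0$. Hence $|\nabla u(x_0)|\le M$.

If it occurs at the radius $r$, put $M'=|A|M\sim M$ and $e=A/|A|$. The pair $(\theta r,M')$ is $C\delta$-admissible, and $|h_{M'}-1|\le C\delta$. Since $H_{M'}(x_0+rx,t)\le C(f(x,t)^{2/q}+f(x,t))$, we get $E(\theta r,M',e)\le C(\mu+\delta)^{2/q}$. By \eqref{dini}, Corollary~\ref{cor} applies if $\mu,\delta,R_0$ are small, and it gives $|\nabla u(x_0)|\le CM$.

In both cases $\varphi(x_0,|\nabla u(x_0)|)\le C\varphi(x_0,M)$, which is the stated estimate. By (A0), $\nabla u$ is locally bounded.
\end{proof}

\section{Measurable weights for the $p$-Laplacian}\label{sec:meas}

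Let $u$ be as in Theorem~\ref{T2}, with $\kappa(r)\ge r$. We use Section~\ref{sec:lip} with $\omega=0$ and exponents $\min\{p,2\}$, $\max\{p,2\}$, omitting the last inequality in \eqref{adm}. All balls below are compactly contained in $\Omega$, and their radii are small in terms of $\kappa$. Put $\mathcal M(x,r):=(\fint_{B_r(x)}|\nabla u|^p)^{1/p}$.

The constant $C_*$ in Proposition~\ref{prop:aff} does not depend on $\theta_0$. Iterating that proposition with $\theta_0\le C_*^{-2}$, and then using Morrey's theorem, we obtain
\begin{gather}
\mathcal M(x,\rho)\le C(r/\rho)^{1/2}(\mathcal M(x,r)+1)\quad\text{for }\rho\le r,\label{growth}\\
|u(y)-u(y')|\le C(\mathcal M(x,2r)+1)\,(r|y-y'|)^{1/2}\quad\text{for }y,y'\in\overline B_r(x).\label{holder}
\end{gather}
Suppose that $\pm u>0$ in a ball. Comparison with $\pm|v|$ shows that there $u$ is an almost-minimizer for $G=\lambda_\pm\chi_{\{s\ne0\}}$. So Theorem~\ref{T1} and Corollary~\ref{cor} apply in such a ball, with $g\equiv0$.

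\subsection{Two auxiliary estimates}

\begin{lemma}\label{lem:zero}
Let $u(x_0)=0$ and $0\le\iota\le R$. Suppose that $u^+(x)u^-(y)\le L^2(|x-y|+\iota)^2$ for $x,y\in B_R(x_0)$. Then $\mathcal M(x_0,r)\le C(\mathcal M(x_0,R)+L+1)$ for all $r>0$ with $\iota\le r\le R$.
\end{lemma}

\begin{proof}
Use Proposition~\ref{prop:aff} with a small structural $\mu$ and $M=\mathcal M(x_0,R)+65L+\delta^{-1/p}$. Suppose that $\mathcal M(x_0,r)\le M$, and let $\theta,A$ be the resulting data. The function $U(\theta x)/\theta-A\cdot x$ vanishes at $0$ and is bounded in $C^{0,1/2}(\overline B_{1/2})$ by \eqref{holder}. Its gradient has norm at most $C\mu^{1/p}$ in $L^p(B_1)$. So its modulus is at most $\frac1{32}$ on $\overline B_{1/2}$, if $\mu$ is small.

In the flat case this gives $\pm u\ge M\theta r/32$ at the points $x_0\pm\theta rA/(2|A|)$. If $\theta r\ge\iota$, it follows that $M\le64L$, which is false. Hence $\mathcal M(x_0,\theta r)\le M$ as long as $\theta r\ge\iota$. Since $\theta\ge\theta_1$, the lemma follows by iteration.
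\end{proof}

\begin{lemma}\label{lem:pharm}
Let $C_0\ge1$, and let $L$ be large and $r$ small, depending on $C_0$. Suppose that $u$ does not vanish in $B_r(x)$, that $\mathcal M(x,r)\le C_0L$, and that $\mathcal M(x,\rho)\ge L/C_0$ for all $\rho\le r$. Then there is a function $v$, $p$-harmonic near $\overline B_{cr}(x)$, such that $|u-v|\le CLr\sqrt{\kappa(r)}$ in $\overline B_{cr}(x)$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:aff} repeatedly at $x$. Start with $M=C_0L$, and replace $M$ by $2^{-1/p}M$ after each step which is not flat. By the lower bound on $\mathcal M$, the flat case occurs after a bounded number of steps. We find $R\in[cr,r]$ and a vector $\xi$ with $|\xi|\sim L$ and $\fint_{B_R(x)}|\nabla u-\xi|^p\le8^p\mu|\xi|^p$. Corollary~\ref{cor}, applied at the points of $B_{R/2}(x)$, gives
$$|\nabla u-\xi|\le\mu'|\xi|\quad\text{a.e. in }B_{R/2}(x).$$
Here $\mu'$ is as small as we wish, provided $\mu$ and $r$ are small.

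Let $B\subset B_{R/2}(x)$ be a ball, and let $v_B$ be the $p$-harmonic replacement of $u$ in $B$. It has the sign of $u$, so the terms with $G$ cancel in the comparison. By \eqref{breg}, $\fint_BD_{t^p}(\nabla u,\nabla v_B)\le C\kappa(r)L^p$. Since $|\nabla u|\sim L$, the integrand is at least $cL^p\min\{t^2,t\}$, where $t=|\nabla u-\nabla v_B|/L$. Therefore
\begin{equation}\label{L1}
\fint_B|\nabla u-\nabla v_B|\le CL\sqrt{\kappa(r)} .
\end{equation}
Together with the interior $C^{1,\alpha}$ estimate for $v_B$, this gives $|\nabla v_B-\xi|\le|\xi|/2$ in $\frac12B$.

Fix $z\in\overline B_{R/8}(x)$. Let $B^0=B_{R/2}(x)$, $B^j=B_{4^{-j}R/2}(z)$ for $j\ge1$, and $v_j=v_{B^j}$. In $\frac12B^{j+1}$ the difference $v_j-v_{j+1}$ solves a uniformly elliptic linear equation. The local maximum principle, Poincar\'e's inequality and \eqref{L1} give
$$|v_j(z)-v_{j+1}(z)|\le C4^{-j}RL\sqrt{\kappa(r)}.$$
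Since $v_j(z)\to u(z)$, the lemma holds with $v=v_0$.
\end{proof}

\subsection{The two-point inequality}

\begin{proposition}\label{prop:two}
Each point of $\Omega$ has a neighborhood in which $u^+(x)u^-(y)\le L^2|x-y|^2$ for some $L<\infty$.
\end{proposition}

\begin{proof}
Let $B=B_R(z_0)$ be small, with $B_{4R}(z_0)\Subset\Omega$, and let $\chi(x)=(R^2-|x-z_0|^2)^2$. For a large structural $K$, to be fixed at the end, put
$$\varpi(t):=\int_0^t\max\Big\{\frac12,\ 1-K\int_0^\tau\sqrt{\kappa(s)}\,\frac{\mathrm ds}s\Big\}\mathrm d\tau,\qquad
L_\iota:=\max_{x,y\in\overline B}\frac{\chi(x)\sqrt{u^+(x)u^-(y)}}{\varpi(|x-y|)+\iota}.$$
It suffices to show that $L_\iota$ stays bounded as $\iota\to0$. Suppose instead that $L_\iota\to\infty$. Let $(x,y)$ be a maximum point, and put
$$\ell=|x-y|,\qquad\rho=\operatorname{dist}(x,\partial B),\qquad L=L_\iota/\chi(x).$$
Below, $\iota$ is sufficiently small. The constants $c,C$ do not depend on $K$, because $\frac12\le\varpi'\le1$. The constant $C'$ may depend on $u$ and $R$.

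\emph{Step 1: the maximum point is nondegenerate.} By \eqref{holder},
$$L(\ell/2+\iota)\le\sqrt{u^+(x)u^-(y)}\le u(x)-u(y)\le C'\ell^{1/2}.$$
Hence $\ell+\iota\le C'L^{-2}=o(\rho^4)$. Let $x_0$ be a zero of $u$ on the segment $[x,y]$. In $B_{\rho/4}(x_0)$ we have $\chi\ge\chi(x)/16$, and $\mathcal M(x_0,\rho/4)\le C'\rho^{-1/2}=o(L)$ by \eqref{growth}. Lemma~\ref{lem:zero} then gives $\mathcal M(x_0,4(\ell+\iota))\le CL$.

By \eqref{holder} again, $L\iota\le u(x)-u(y)\le CL((\ell+\iota)\ell)^{1/2}$. It follows that $\iota\le C\ell$ and $u(x)\sim-u(y)\sim L\ell$. Moreover, for $r=c\ell\le\ell/8$ we have $u\sim L\ell$ in $B_r(x)$, $-u\sim L\ell$ in $B_r(y)$, and $\mathcal M(x,r)+\mathcal M(y,r)\le CL$.

Now move $x$ towards $y$ by a distance $t\le r$. Since $|\nabla\log\chi|\le C/\rho=o(1/\ell)$, maximality forces $u$ to decrease by at least $cLt$. By \eqref{holder}, $\mathcal M(x,2t)\ge cL$. The same holds at $y$.

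So Lemma~\ref{lem:pharm} applies at both points. With $\eps:=\sqrt{\kappa(\ell/2)}$, it gives positive $p$-harmonic functions $v_1,v_2$ such that
$$|\log v_1-\log u^+|\le C\eps\ \text{ in }\overline B_{c\ell}(x),\qquad|\log v_2-\log u^-|\le C\eps\ \text{ in }\overline B_{c\ell}(y).$$

\emph{Step 2: the second derivative test.} Let $\Xi(t)=2\log(\varpi(t)+\iota)$. On $\overline B_{c\ell}(x)\times\overline B_{c\ell}(y)$ consider
\begin{gather*}
\Theta(a,b)=\log v_1(a)+\log v_2(b)-\Xi(|a-b|)-Q(a,b),\\
Q(a,b)=C_1\eps\ell^{-2}(|a-x|^2+|b-y|^2)-2\log\chi(a).
\end{gather*}
If $C_1$ is a large structural constant, the maximality of $(x,y)$ shows that $\Theta$ has an interior maximum point $(a,b)$. Since $\ell/\rho\le\ell^{3/4}\le C\eps$, we have $\ell|\nabla Q|+\ell^2|\nabla^2Q|\le C\eps$.

Put $\bar\ell=|a-b|\in[\ell/2,2\ell]$ and $e=(a-b)/\bar\ell$. At $\bar\ell$,
$$\Xi'\sim\frac1\ell,\qquad\Xi''=\frac{2\varpi''}{\varpi+\iota}-\frac{(\Xi')^2}2=O(\ell^{-2}),\qquad\varpi''=-\frac{K\sqrt{\kappa(\bar\ell)}}{\bar\ell}\le-\frac{K\eps}{2\ell}.$$
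The first order conditions are
$$\nabla\log v_1(a)=\Xi'e+O(\eps/\ell),\qquad\nabla\log v_2(b)=-\Xi'e+O(\eps/\ell).$$
In particular the gradients do not vanish, and $v_1,v_2$ are smooth near $a,b$. The unit vectors $n_1=\nabla v_1(a)/|\nabla v_1(a)|$ and $n_2=-\nabla v_2(b)/|\nabla v_2(b)|$ equal $e+O(\eps)$. Choose orthonormal bases $(\xi^i_k)_{k<d}$ of $n_i^\perp$ with $|\xi_k^1-\xi_k^2|\le C\eps$. The $p$-Laplace equation at $a$ and $b$ reads
$$\sum_k\nabla^2\log v_i(\xi_k^i,\xi_k^i)+(p-1)\nabla^2\log v_i(n_i,n_i)=-(p-1)|\nabla\log v_i|^2 .$$
Add the inequalities $\nabla^2\Theta\le0$ in the directions $(\xi_k^1,\xi^2_k)$ and $\sqrt{p-1}\,(n_1,-n_2)$. We obtain
$$-2(p-1)(\Xi')^2\le4(p-1)\Xi''+C\eps\ell^{-2}.$$
The terms with $(\Xi')^2$ cancel exactly. What remains is $cK\eps\ell^{-2}\le C\eps\ell^{-2}$, a contradiction if $K$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
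By Proposition~\ref{prop:two} and Lemma~\ref{lem:zero} with $\iota=0$, the quantity $\mathcal M(x_0,r)$ is bounded for all small $r$, locally uniformly over the zeros $x_0$ of $u$. Let $u(x)\ne0$, and let $x_0$ be a nearest zero. If $r=|x-x_0|$ is small, Theorem~\ref{T1} in $B_r(x)$ bounds $|\nabla u|$ near $x$ by $C(\mathcal M(x_0,2r)+1)$. If there is no zero near $x$, we apply Theorem~\ref{T1} in a ball of fixed radius. Finally, $\nabla u=0$ a.e.\ on $\{u=0\}$.
\end{proof}

\section{Optimality of the assumptions}\label{sec:ex}

We work in $\R^2$. Adding dummy variables gives the examples for $d\ge3$.

\subsection{The Dini condition}
The first example is of the type studied in \cite{JMV}. We use a scalar coefficient, and we hide it in a perturbation of $t^2/2$ whose size is the square of its oscillation.

\begin{proof}[Proof of Theorem~\ref{T3}{\rm(a)}]
Let $\eps=\sqrt\omega$ and, in polar coordinates, $a=\exp(\eps(r)\cos2\vartheta)$. Near $0$ the functions $\eps(r)/r$ and $\omega(r)/r$ decrease, $|a-1|\le C\eps(r)$ and $|\nabla a|\le C\eps(r)/r$. So $a$ oscillates by at most $C\eps(\rho)$ on balls of radius $\rho$.

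For small $r_0$, let $w$ solve $\dv(a\nabla w)=0$ in $B_{r_0}$, with $w=x_1$ on the boundary. The harmonic replacement $h$ of $w$ in any ball $B_\rho$ satisfies
\begin{equation}\label{hrep}
\int_{B_\rho}|\nabla w|^2-|\nabla h|^2=\int_{B_\rho}|\nabla w-\nabla h|^2\le C\omega(\rho)\int_{B_\rho}|\nabla h|^2 .
\end{equation}
By symmetry, $\fint_{B_r(0)}\nabla w=m(r)e_1$, where $m(r)=\frac1{\pi r}\int_0^{2\pi}w\cos\vartheta\,\mathrm d\vartheta$. Let $I(r)^2=\fint_{B_r(0)}|\nabla w-m(r)e_1|^2$. By \eqref{hrep},
$$I(\theta r)\le C\theta I(r)+C_\theta\eps(r)(|m(r)|+I(r)),\qquad|m(\theta r)-m(r)|\le I(r)/\theta .$$
Also $m(r_0)=1$, $I(r_0)\le C\eps(r_0)$ and $\eps(\theta r)/\eps(r)\to1$. Taking $\theta$ and then $r_0$ small, induction gives $m>0$ and $I\le C\eps m$. Interior gradient estimates on annuli then yield, for $r\le r_0/2$,
\begin{equation}\label{nearlin}
|\nabla w-m(r)e_1|+r|m'(r)|\le C\eps(r)m(r).
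\end{equation}

Project $\Delta w=-\nabla\log a\cdot\nabla w$ on $\cos\vartheta$. By \eqref{nearlin},
$$(r^3m')'=-(1+o(1))\,r\eps m\quad\text{as }r\to0 .$$
By \eqref{nearlin} again, $r^3m'\to0$, and $\eps m$ varies by a bounded factor on $[r/2,r]$. Integrating, we get $m'\le-c\eps m/r$ for small $r$. Hence $m(r)\to\infty$, and $u:=1+w\ge\frac12$ is not Lipschitz near $0$.

Let $\zeta\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. On a small ball $\Omega=B_{r_1}(0)$, define $\varphi(0,t)=t^2/2$, $\varphi(x,0)=0$ and
$$\varphi_t(x,t)=t\Big[1+(a(x)-1)\,\zeta\Big(\frac{\log(t/m(|x|))}{C_0\eps(|x|)}\Big)\Big].$$
For large $C_0$ we have $t\varphi_{tt}/\varphi_t\in[\frac12,\frac32]$, and $\varphi_t(x,|\nabla u|)=a|\nabla u|$ by \eqref{nearlin}. So $u$ solves the Euler--Lagrange equation of $\int\varphi(x,|\nabla v|)$. The perturbation of $\varphi_t$ is supported in an interval of relative length $C\eps(|x|)$. Therefore
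$$|\varphi(x,t)-t^2/2|+|x|\,|\nabla_x\varphi(x,t)|\le C\omega(|x|)t^2 .$$
This gives (VA1) with modulus $C\omega$.

If $r_1$ is small, uniform convexity and Poincar\'e's inequality give, for any competitor $v$,
$$\int\varphi(x,|\nabla v|)-\varphi(x,|\nabla u|)\ge cr_1^{-2}\int|v-u|^2\ge\lambda|\{v\le0\}| .$$
Thus $u$ minimizes $\F$. For $\varphi=t^2$, the same argument shows that $1+h$ minimizes $\F$ in $B_\rho\subset\Omega$. By \eqref{hrep}, $\F(u;B_\rho)\le(1+C\omega(\rho))\F(1+h;B_\rho)$, so $u$ is an almost-minimizer with gauge $C\omega$.
\end{proof}

\subsection{Measurable weights}
We corrugate an interface at smaller and smaller scales, so that both slopes grow at one point while the jump of $t\varphi'-\varphi$ stays bounded.

\begin{proof}[Proof of Theorem~\ref{T3}{\rm(b)}]
\emph{Step 1: the function $\varphi$.} We may assume $\gamma\le\frac1{100}$. Let $S$ be smooth and $1$-periodic, with mean zero, $|S|\le1$, and $S'=-1$ on $[0,\frac9{10}]$. Choose a smooth $a$ with $|a-1|\le\gamma$, $a=1$ on $[0,1]$, and $a(t)=1+\gamma S(t^3)$ for $t\ge2$. Define $\varphi$ by $\varphi=t^2/2$ on $[0,1]$ and $t\varphi''=a\varphi'$. Since $\int_1^\infty(a-1)\,\mathrm dt/t$ converges, $F(\xi)=\varphi(|\xi|)$ is smooth and $\nabla^2F\sim I$. Put
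$$\Phi(t)=t\varphi'(t)-\varphi(t),\qquad\Psi(t)=\int_1^t\frac{\sqrt{a(s)}}s\,\mathrm ds .$$

Call $t$ \emph{good} if $(\Psi\circ\Phi^{-1})''>0$ at $\Phi(t)$. Since $\Psi'/\Phi'=1/(t\varphi'\sqrt a)$, this means $ta'<-2a(1+a)$. It holds for all large $t$ such that $t^3$ has fractional part in $(0,\frac9{10})$. We claim that for every large $c$
\begin{equation}\label{good}
\text{there are good }\alpha,\beta\text{ with }\ \Psi(\alpha)+\Psi(\beta)=c\ \text{ and }\ |\Phi(\alpha)-\Phi(\beta)|<1 .
\end{equation}
Let $\Psi(t_0)=c/2$, and consider the interval with center $c/2$ and radius $100t_0^{-3}$. It corresponds to several hundred periods of $S(t^3)$, on which $\mathrm d\Psi/\mathrm d(t^3)$ is constant within $2\%$. So the images of good points fill more than half of it, and two of them are symmetric about $c/2$. For these, $|\alpha-\beta|\le Ct_0^{-2}$ and $|\Phi(\alpha)-\Phi(\beta)|\le C/t_0$. This proves \eqref{good}.

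\emph{Step 2: admissible configurations are minimizers.} Let $\Sigma=(\R/\mathbb Z)\times(-1,1)$, and fix $M$ so large that \eqref{good} holds for $c\ge2\Psi(M)$. A \emph{configuration} consists of a smooth periodic graph $\Gamma\subset\{|x_2|<\frac12\}$ and the function $u$ such that
$$\dv\nabla F(\nabla u)=0\ \text{ in }\Sigma\setminus\Gamma,\qquad u=0\ \text{ on }\Gamma,\qquad u=\pm M\ \text{ on }\{x_2=\pm1\}.$$
At a point of $\Gamma$, let $\vartheta$ be the angle of the tangent, and let $\alpha,\beta>0$ be the values of $|\nabla u|$ from above and from below. We call $X=(\vartheta,\Psi(\alpha),\Psi(\beta))$ the \emph{state} at that point, and $\Psi(\alpha)+\Psi(\beta)$ its \emph{level}. The configuration is \emph{admissible} if all its states belong to the open set
$$\mathcal O=\{|\vartheta|<\pi/4,\ |\Phi(\alpha)-\Phi(\beta)|<1\}.$$
An example is $u=Mx_2$. The states in $\mathcal O$ of a given level form an open rectangle.

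An admissible $u$ minimizes the two-phase functional in $\Sigma$, with weights
$$\lambda_\pm(x_1)=\big(\Phi(\alpha(x_1))-\Phi(\beta(x_1))\big)^\pm\in[0,1].$$
To see this, note that $\partial_2u>0$ by Hopf's lemma and the maximum principle. For $s\ne0$, let $\xi(x_1,s)$ be the value of $\nabla u$ at the point with abscissa $x_1$ where $u=s$. In these variables the equation becomes $\partial_1[F_{\xi_1}(\xi)]+\partial_s[\Phi(|\xi|)]=0$. Put $\mathbf S(x_1,s)=\int_0^s\nabla F(\xi(x_1,s'))\,\mathrm ds'$. Then $\partial_1\mathbf S_1+\Phi(|\xi|)$ equals $\Phi(\alpha)$ for $s>0$ and $\Phi(\beta)$ for $s<0$.

By truncation it suffices to consider competitors with $|v|\le M$. Convexity gives $F(\nabla v)\ge\nabla F(\xi)\cdot\nabla v-\Phi(|\xi|)$, with $\xi=\xi(x_1,v)$. Hence, a.e.\ on $\{v\ne0\}$,
$$F(\nabla v)+\lambda_+\chi_{\{v>0\}}+\lambda_-\chi_{\{v<0\}}\ge\dv[\mathbf S(x_1,v)]-\min\{\Phi(\alpha),\Phi(\beta)\}.$$
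This also holds a.e.\ on $\{v=0\}$, where the divergence vanishes. Equality holds for $v=u$, and the integral of the right-hand side depends only on the boundary values.

\emph{Step 3: a periodic problem.} For $\alpha>0$ and small $|\eta|$, let $w$ solve $\dv\nabla F(\nabla w)=0$ in $\{x_2>\eta\cos x_1\}$, with $w=0$ on the boundary and $w-\alpha x_2$ bounded. The functions $\alpha(x_2\pm|\eta|)$ are barriers. By the Phragm\'en--Lindel\"of principle the solution is unique, hence periodic and continuous in $(\alpha,\eta)$. Let $\alpha_\eta(\tau)$ be the value of $|\nabla w|$ at the boundary point with $x_1=\tau$.

By Schauder estimates, $(w-\alpha x_2)/\eta$ converges in $C^1$ up to the boundary as $\eta\to0$. The limit is the bounded solution of $z_{11}+a(\alpha)z_{22}=0$ with boundary values $-\alpha\cos x_1$, namely $-\alpha e^{-x_2/\sqrt{a(\alpha)}}\cos x_1$. Therefore
\begin{equation}\label{first}
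\Psi(\alpha_\eta(\tau))=\Psi(\alpha)+\eta\cos\tau+o(\eta),
\end{equation}
uniformly in $\tau$ and locally uniformly in $\alpha$.

The field $F(\nabla w)e_2-\partial_2w\,\nabla F(\nabla w)$ is divergence free, and $\nabla w\to\alpha e_2$ as $x_2\to\infty$. Comparing its fluxes through the boundary and at infinity, we get
\begin{equation}\label{mean}
\fint_0^{2\pi}\Phi(\alpha_\eta(\tau))\,\mathrm d\tau=\Phi(\alpha).
\end{equation}
For a state $X$ define
$$X_\eta(\tau):=\big(\vartheta-\arctan(\eta\sin\tau),\ \Psi(\alpha_\eta(\tau)),\ \Psi(\beta_{-\eta}(\tau))\big).$$
By \eqref{first}, locally uniformly in $X$,
\begin{equation}\label{move}
X_\eta(\tau)=X+\eta(-\sin\tau,\cos\tau,-\cos\tau)+o(\eta).
\end{equation}

\emph{Step 4: corrugation.} Let $u$ be admissible, with state $X$ at $P\in\Gamma$. Let $\eta$ be so small that $X'_{\eta'}(\tau)\in\mathcal O$ for all $\tau$, all $|\eta'|\le|\eta|$ and all $X'$ in a neighborhood of $X$. We claim that, for each $\tau$, there are admissible configurations converging uniformly to $u$ and having states which converge to $X_\eta(\tau)$.

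Parametrize $\Gamma$ by arc length $s$ from $P$, with upward normal $n$. Let $0\le\chi\le1$ be a cutoff, equal to $1$ near $P$ and supported where the states lie in the above neighborhood. Let $u_r$ be the configuration with interface
$$\Gamma_r(s)=\Gamma(s)+\eta r\chi(s)\cos(s/r)\,n(s).$$
By the comparison principle, $u_r^\pm$ lies between the vertical translates of $u^\pm$ by $Cr$ and $-Cr$ (we extend $u$ by $\pm M$ outside $\Sigma$). In particular $u_r\to u$ uniformly as $r\to0$.

Take any points $P_r\in\Gamma_r$ converging to some $P'\in\Gamma$, and blow up by the factor $1/r$. Along a subsequence, the interfaces converge smoothly to a sinusoid of amplitude $\eta'=\eta\chi(P')$ over the tangent direction at $P'$. By boundary regularity the solutions converge locally in $C^1$ on each side. By the barriers, the limits are at bounded distance from the linear functions with slopes $\alpha(P')$ and $\beta(P')$. So they are the solutions of Step 3.

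Thus the states at $P_r$ converge to some $X'_{\eta'}(\tau')\in\mathcal O$, where $X'$ is the state at $P'$. It follows that $u_r$ is admissible for small $r$. The choice $P_r=\Gamma_r(r\tau)$ proves the claim.

\emph{Step 5: arbitrarily high levels.} Let $u$ be admissible, with a state of level at least $2\Psi(M)$. Let $\mathcal R$ be the set of $X\in\mathcal O$ which are limits of states of admissible configurations converging uniformly to $u$. It is closed in $\mathcal O$ and contains the states of $u$. By Step 4, if $X\in\mathcal R$ then $X_\eta(\tau)\in\mathcal R$ for all $\tau$ and all small $\eta$, with a threshold locally uniform in $X$.

Any segment in $\mathcal O$ of constant level has direction $(-\sin\tau,\cos\tau,-\cos\tau)$ for some $\tau$. By \eqref{move}, we can follow it in $O(1/\eta)$ steps with total error $o(1)$. Hence $\mathcal R$ contains, with any state, all the states in $\mathcal O$ of the same level.

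Suppose that the levels in $\mathcal R$ have a finite supremum $c$. By closedness, $\mathcal R$ contains all the states in $\mathcal O$ of level $c$. In particular it contains $X=(0,\Psi(\alpha),\Psi(\beta))$, with $\alpha,\beta$ as in \eqref{good}. For small $\eta\ne0$ the functions $\alpha_\eta$ and $\beta_{-\eta}$ are nonconstant, by \eqref{first}. Then \eqref{mean} and the strict Jensen inequality give
$$\fint_0^{2\pi}\Psi(\alpha_\eta(\tau))+\Psi(\beta_{-\eta}(\tau))\,\mathrm d\tau>c .$$
So some $X_\eta(\tau)\in\mathcal R$ has level above $c$, a contradiction.

\emph{Step 6: passage to the limit.} Starting from $Mx_2$ and using Step 5, we choose inductively admissible $u_k$ and points $y_k\ne z_k$ in $\{|x_2|\le\frac34\}$ such that
$$|u_k(y_k)-u_k(z_k)|\ge k|y_k-z_k|,\qquad\|u_{k+1}-u_k\|_\infty\le2^{-k}\min_{j\le k}|y_j-z_j| .$$
The uniform limit $u$ satisfies $|u(y_k)-u(z_k)|\ge(k-4)|y_k-z_k|$, so it is not locally Lipschitz.

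By Step 2, $u_k$ minimizes a two-phase functional $\F_k$ with weights $\lambda_\pm^k\in[0,1]$. In particular $(u_k)$ is bounded in $W^{1,2}(\Sigma)$. Along a subsequence, $\lambda^k_\pm\to\lambda_\pm$ weakly$^*$ in $L^\infty$. Let $\F$ be the functional with these weights. Then $\F_k(v)\to\F(v)$ for every competitor $v$. For each $t>0$ we have $\{\pm u>t\}\subset\{\pm u_k>0\}$ when $k$ is large. Hence $\F(u)\le\liminf_k\F_k(u_k)\le\F(v)$, and $u$ is a minimizer. It remains to restrict $u$ to a small disc in which it is not locally Lipschitz.
\end{proof}

\end{document}
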